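\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{definition}
\newtheorem{remark}{Remark}[subsection]
\theoremstyle{plain}
\newtheorem{definition}[remark]{Definition}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{proposition}[remark]{Proposition}
\newtheorem{corollary}[remark]{Corollary}
\newtheorem{lemma}[remark]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oo}{\otimes}
\newcommand{\id}{\iota}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
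\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\title[Modular theory and completion of quantum groupoids]{Hopf bimodules with Haar weights. \\ Modular theory, duality and the completion of algebraic quantum groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A measured quantum groupoid is a Hopf--von Neumann bimodule with a left and a right Haar weight, subject to one further axiom: for some weight on the base, two modular groups commute. For quantum groups, this commutation is a theorem. For quantum groupoids, the antipode and the duality theory rest on it, and it obstructs the passage from the algebraic to the operator-algebraic setting.

We determine exactly when the axiom can be satisfied. Every Hopf bimodule with Haar weights carries a canonical flow on the centre of its base, and it underlies a measured quantum groupoid if and only if this flow has an invariant measure on the finite part of the base. The condition always holds after stabilisation, so that Pontrjagin duality extends to all Hopf bimodules with Haar weights. Without stabilisation it can fail, because every non-singular flow occurs.

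We then show that every measured multiplier Hopf $*$-algebroid whose two base algebras act boundedly and generate each other's commutants completes to a Hopf bimodule with Haar weights, and hence stably to a measured quantum groupoid.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A locally compact quantum group is a von Neumann algebra with a comultiplication, a left-invariant weight and a right-invariant weight \cite{kv1,kv2}. The commutation of the two modular groups, the uniqueness of the weights, the antipode and the dual all follow from these axioms. Moreover, every multiplier Hopf $*$-algebra with positive integrals completes to such an object \cite{kvd}.

For quantum groupoids, the counterparts of both statements have been missing. Here, one starts from a \emph{Hopf bimodule} $\fG=(N,M,\alpha,\beta,\Gamma)$ \cite{vallin,ev} with invariant operator-valued weights $T\colon M\to\alpha(N)$ and $T'\colon M\to\beta(N)$, which we call \emph{Haar weights}. Lesieur associated to these data a pseudo-multiplicative unitary \cite{lesieur}. The rest of the theory of \emph{measured quantum groupoids} \cite{lesieur,enock} requires a weight $\nu$ on $N$ that is \emph{relatively invariant} in the sense that the modular groups of
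\begin{align}\label{eq:lifted}
\Phi&=\nu\circ\alpha^{-1}\circ T &&\text{and}& \Psi&=\nu\circ\beta^{-1}\circ T'
\end{align}
commute. This axiom is not supplied by the natural sources of examples. A regular inclusion of depth 2 always yields a Hopf bimodule with Haar weights, but was shown to yield a measured quantum groupoid only under an additional invariance hypothesis \cite{ev,enock3}.

The same difficulty arises for the measured multiplier Hopf $*$-algebroids of Timmermann \cite{tim}, whose axioms contain no commutation condition. In \cite{tim} and again in \cite{timdual}, he asked for a construction of measured quantum groupoids from such algebroids and raised the question of the role of the commutation axiom. He had carried out the construction for proper dynamical quantum groups \cite{timdyn}, and announced a completion of the underlying Hopf bimodule in \cite{timint}. Kahng constructed $C^*$-algebraic completions of weak multiplier Hopf $*$-algebras under an additional quasi-invariance assumption \cite{kahng}.

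\medskip

In this article, we address both questions. Let us say that a Hopf bimodule \emph{underlies a measured quantum groupoid} if some choice of $T$, $T'$ and $\nu$ satisfies the commutation axiom. The main results are as follows.
\begin{enumerate}
\item Every Hopf bimodule with Haar weights has a canonical \emph{modular flow} on the centre of $N$. It underlies a measured quantum groupoid \emph{if and only if} this flow preserves a faithful, semifinite measure on the centre of the finite part of $N$ (Theorem \ref{thm:main}). In particular, this is so whenever $N$ is a factor or properly infinite.
\item After replacing $N$ by $\cB(\ell^2)\oo N$, \emph{every} Hopf bimodule with Haar weights underlies a measured quantum groupoid. Consequently, these objects form a self-dual class (Corollaries \ref{cor:stable} and \ref{cor:duality}).
\item Every non-singular flow is the modular flow of a Hopf bimodule with Haar weights and commutative base. Hence, the commutation axiom does not follow from the others, even if one is allowed to change all weights (Theorem \ref{thm:realisation}).
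\item Every measured multiplier Hopf $*$-algebroid with a \emph{standard base} completes to a Hopf bimodule whose Haar weights extend the given integrals. The completion underlies a measured quantum groupoid after stabilisation, and without stabilisation if, for example, the algebroid is proper (Theorems \ref{thm:completion} and \ref{thm:algebraic}).
\end{enumerate}
The hypothesis in (4) concerns the base alone. It says that the two base algebras act boundedly on their common GNS-space and generate each other's commutants, as they must if they are to be dense in $N$ and $N^{\op}$.

\medskip

Let us describe the method and the plan of the article.

In \emph{Section \ref{sec:hopf}}, we recall Hopf bimodules and their fundamental isometries, in a form which allows us to test invariance on a core.

The analytic work is done in \emph{Section \ref{sec:modular}}. As in \cite{kv1} and \cite{daele}, the starting point is the involution $\Gamma(p)(1\oo q^*)\mapsto\Gamma(q)(1\oo p^*)$. There, and in \cite{lesieur,enock}, it is used to construct a closed operator on $L^2(M)$ that implements the antipode. We avoid this operator. Instead, we identify the involution itself as the Tomita operator of a weight on the basic construction for $\beta(N)\subseteq M$, and show that the associated modular operator splits as a relative tensor product. No relation between $\Phi$ and $\Psi$ is needed for this. We obtain the scaling group, a classification of all Haar weights, and the modular flow.

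In \emph{Section \ref{sec:relative}}, we show that the modular groups of $\Phi$ and $\Psi$ commute as soon as $\nu$ is invariant under two flows on $N$. By the classification of Haar weights, these flows may be perturbed by arbitrary cocycles, and for a properly infinite base, the dominant weights of Connes and Takesaki \cite{ct} then solve the problem. The obstruction lives on the finite part.

Algebraic quantum groupoids are completed in \emph{Section \ref{sec:completion}}, and the examples are given in \emph{Section \ref{sec:examples}}.

\medskip

One question is left open. The examples in (3) are built from the $ax+b$ group, and we do not know whether the obstruction in (1) can be non-trivial for the completion of an algebraic quantum groupoid.

\subsection*{Preliminaries}

Weights and operator-valued weights are normal, semifinite and faithful unless stated otherwise. A \emph{module} over a von Neumann algebra is a Hilbert space with a normal, unital action. We denote identity maps by $\id$, the centre of $N$ by $\cZ(N)$, and the modular conjugation of any standard form by $J$. A \emph{flow} is a $\sigma$-weakly continuous one-parameter group $\gamma$ of automorphisms. Its \emph{perturbations} are the flows $\Ad v_t\circ\gamma_t$, where $v$ is a strongly continuous family of unitaries satisfying $v_{s+t}=v_s\gamma_s(v_t)$.

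For a weight $\Phi$ on $M$, we write $\Lambda_\Phi\colon\fn_\Phi\to L^2(M)$, $\nabla_\Phi$ and $\sigma^\Phi$ for the GNS-map, the modular operator and the modular group. The graph of $\Lambda_\Phi$ is closed for the product of the $\sigma$-weak and the weak topology, and cores refer to this topology. We use the following facts freely; see \cite{haagerup,takesaki}.
\begin{itemize}
\item Let $\chi$ be a weight on a subalgebra $P\subseteq M$. Then $\Phi=\chi\circ T$ for a (unique) operator-valued weight $T$ if and only if $\sigma^\Phi$ extends $\sigma^\chi$. The restriction of $\sigma^{\chi\circ T}$ to $P'\cap M$ and the cocycle $[DT_2:DT]:=[D\chi\circ T_2:D\chi\circ T]$ do not depend on $\chi$, and $[D\chi_2\circ T:D\chi\circ T]=[D\chi_2:D\chi]$.
\item A $\sigma$-weakly dense, $\sigma^\Phi$-invariant left ideal in $\fn_\Phi$ is a core for $\Lambda_\Phi$, and a left Hilbert algebra is a core for the GNS-map of its weight. The image of a $\sigma$-weakly dense, $\sigma^\Phi$-invariant $*$-subalgebra of $\fn_\Phi$ is a core for $\nabla_\Phi^{1/2}$.
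\item We have $x\in\fn_\Phi$ and $\Lambda_\Phi(x)=\zeta$ if and only if $xJ\Lambda_\Phi(e)=JeJ\zeta$ for all $e$ in a core. If $y$ is entire, then $\Lambda_\Phi(xy)=J\sigma^\Phi_{i/2}(y)^*J\Lambda_\Phi(x)$ for all $x\in\fn_\Phi$.
\end{itemize}

\section{Hopf bimodules and Haar weights}\label{sec:hopf}

This section fixes the notation and collects some elementary tools. Throughout, $N$ is a von Neumann algebra with an arbitrary weight $\nu$.

\subsection{Modules and operator-valued weights}

We identify $N^{\op}$ with the commutant $N'$ on $L^2(N)$ via $n\mapsto Jn^*J$. For a right $N$-module $K$ and a left $N$-module $L$, denote by $\cQ(K)$ the space of bounded right $N$-linear maps $L^2(N)\to K$ and by $\cR(L)$ the space of bounded left $N$-linear maps $L^2(N)\to L$. A set of such maps is \emph{total} if their ranges span a dense subspace. A \emph{basis} is a family of partial isometries whose range projections add up to $1$.

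The relative tensor product $K\oo_NL$ comes with maps $Q\oo1\colon L\to K\oo_NL$ and $1\oo R\colon K\to K\oo_NL$ for $Q\in\cQ(K)$ and $R\in\cR(L)$. The ranges of either family span a dense subspace, the products $(Q'\oo1)^*(Q\oo1)$ and $(1\oo R')^*(1\oo R)$ are the actions of $Q'^*Q\in N$ on $L$ and of $R'^*R\in N'$ on $K$, and
\begin{align*}
(Q\oo1)R=(1\oo R)Q .
\end{align*}
Vectors $\xi\in K$ and $\eta\in L$ are \emph{bounded}, with associated maps $Q$ and $R$, if $QJ\Lambda_\nu(n)=\xi n^*$ and $R\Lambda_\nu(n)=n\eta$ for all $n\in\fn_\nu$. Such vectors are dense and satisfy
\begin{align}\label{eq:bounded}
(Q\oo1)\eta=(1\oo R)\xi .
\end{align}

Let $\alpha\colon N\to M$ be a normal, unital embedding and let $T\colon M\to\alpha(N)$ be an operator-valued weight. Put $\Phi=\nu\circ\alpha^{-1}\circ T$, $H=L^2(M)$, $\nabla=\nabla_\Phi$, $\sigma=\sigma^\Phi$ and $\hat\beta(n)=J\alpha(n^*)J$. For $a\in\fn_T$, define maps $L^2(N)\to H$ by
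\begin{align*}
\Lambda_T(a)\Lambda_\nu(n)&=\Lambda_\Phi(a\alpha(n)), & R_a&=J\Lambda_T(a)J .
\end{align*}
They do not depend on $\nu$. The first is right $N$-linear for $\hat\beta$, the second is left $N$-linear for $\alpha$, and by \cite[\S10]{en},
\begin{gather*}
\Lambda_T(b)^*\Lambda_T(a)=\alpha^{-1}(T(b^*a)),\qquad \Lambda_T(xa\alpha(n))=x\Lambda_T(a)n,\\
\Lambda_T(\sigma_t(a))=\nabla^{it}\Lambda_T(a)\nabla_\nu^{-it}.
\end{gather*}
The left ideal $\fn:=\fn_T\cap\fn_\Phi$ is a core for $\Lambda_\Phi$. For $a\in\fn$, the vectors $\Lambda_\Phi(a)$ and $J\Lambda_\Phi(a)$ are bounded, with associated maps $\Lambda_T(a)$ and $R_a$.

Denote by $\cT$ the span of all elements $\int e^{-k(t-z)^2}\sigma_t(y)\intd t$, where $k>0$, $z\in\C$ and $y\in\fn\cap\fn^*$. This is a self-adjoint subspace of $\fn$ that is stable under all $\sigma_z$, and $z\mapsto\Lambda_T(\sigma_z(e))$ is entire for each $e\in\cT$. It contains a net of elements $e$ along which $e$ and $\sigma_{-i/2}(e^*)$ stay bounded and converge strongly to $1$. The operators $R_eR_g^*$ with $e,g\in\cT$ span a $\sigma$-weakly dense subspace of $\alpha(N)'$.

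\begin{lemma}\label{lem:graph}
Let $x\in M$ and let $Z\colon L^2(N)\to H$ be bounded. Then $x\in\fn_T$ and $\Lambda_T(x)=Z$ if and only if $xR_e=JeJZ$ for all $e\in\fn_T$. In particular, the graph of $\Lambda_T$ is $\sigma$-weakly closed.
\end{lemma}
\begin{proof}
Both conditions imply that $Z$ is right $N$-linear; for the second one, replace $e$ by $e\alpha(m)$. For such $Z$ and all $m,n\in\fn_\nu$,
\begin{align*}
x\alpha(n)J\Lambda_\Phi(e\alpha(m))&=xR_eJmJ\Lambda_\nu(n), & Je\alpha(m)JZ\Lambda_\nu(n)&=JeJZJmJ\Lambda_\nu(n).
\end{align*}
The elements $e\alpha(m)$ span a core for $\Lambda_\Phi$. Hence, the second condition holds if and only if $x\alpha(n)\in\fn_\Phi$ and $\Lambda_\Phi(x\alpha(n))=Z\Lambda_\nu(n)$ for all $n\in\fn_\nu$, which is the first one.
\end{proof}

We shall twice use the following form of a familiar argument from modular theory.

\begin{lemma}\label{lem:analytic}
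Let $\vartheta$ be a flow on a von Neumann algebra $P$, and let $\Theta\subseteq P$ be a $\sigma$-weakly dense, self-adjoint subspace of entire elements that is stable under all $\vartheta_z$. Let $\pi$ be a normal representation of $P$ on a Hilbert space $K$, let $\pi'\colon\Theta\to\cB(K)$ be a $*$-preserving map, and let $S$ be a closed, densely defined, injective, conjugate-linear operator on $K$. If
\begin{align*}
\pi'(\vartheta_{-i/2}(\theta))S\subseteq S\pi(\theta)\quad\text{for all }\theta\in\Theta,
\end{align*}
then $\Ad(S^*S)^{it}\circ\pi=\pi\circ\vartheta_t$ for all $t\in\R$.
\end{lemma}
\begin{proof}
Taking adjoints, we get $\pi(\vartheta_{-i}(\theta))S^*\subseteq S^*\pi'(\vartheta_{-i/2}(\theta))$. Thus, $D=S^*S$ satisfies $\pi(\vartheta_{-i}(\theta))D\subseteq D\pi(\theta)$ for all $\theta\in\Theta$. If $\xi,\eta$ have compact spectral support for $\log D$, the entire function $z\mapsto\langle\pi(\vartheta_z(\theta))D^{iz}\xi,D^{i\bar z}\eta\rangle$ therefore has period $i$. It is bounded on horizontal strips and hence constant.
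\end{proof}

\subsection{Haar weights and the fundamental isometries}

A \emph{Hopf bimodule} $\fG=(N,M,\alpha,\beta,\Gamma)$ consists of von Neumann algebras $N$ and $M$, normal, unital embeddings $\alpha\colon N\to M$ and $\beta\colon N^{\op}\to M$ with commuting images, and a normal, unital embedding $\Gamma$ of $M$ into the fibre product $M\,{_\beta*_\alpha}\,M$ such that
\begin{align*}
\Gamma(\alpha(n))&=\alpha(n)\oo1, & \Gamma(\beta(n))&=1\oo\beta(n), & (\Gamma*\id)\circ\Gamma&=(\id*\Gamma)\circ\Gamma .
\end{align*}
We regard every $M$-module as a left $N$-module via $\alpha$ and as a right $N$-module via $\beta$, and write $K\boxtimes L$ for the resulting product $K\oo_NL$ of two $M$-modules. For faithful $K$ and $L$, the fibre product is the commutant of $M'\oo_NM'$ on $K\boxtimes L$. For $Q,Q'\in\cQ(K)$ and $R,R'\in\cR(L)$, we obtain normal \emph{convolution operators} on $M$,
\begin{align*}
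\lambda_{Q',Q}(x)&=(Q'\oo1)^*\Gamma(x)(Q\oo1), & \rho_{R',R}(x)&=(1\oo R')^*\Gamma(x)(1\oo R).
\end{align*}
Coassociativity says that each $\lambda_{Q',Q}$ commutes with each $\rho_{R',R}$.

An \emph{automorphism of $\fG$} over an automorphism $\theta$ of $N$ is an automorphism $\tau$ of $M$ such that $\tau\circ\alpha=\alpha\circ\theta$, $\tau\circ\beta=\beta\circ\theta$ and $\Gamma\circ\tau=(\tau*\tau)\circ\Gamma$.

\begin{definition}
A \emph{left Haar weight} for $\fG$ is an operator-valued weight $T\colon M\to\alpha(N)$, and a \emph{right Haar weight} is an operator-valued weight $T'\colon M\to\beta(N)$, such that
\begin{align*}
T(\lambda_{Q,Q}(a^*a))&=\alpha(Q^*T(a^*a)Q), & T'(\rho_{R,R}(c^*c))&=\beta(R^*T'(c^*c)R)
\end{align*}
for all $a\in\fn_T$, $c\in\fn_{T'}$, all $M$-modules $K$ and all $Q\in\cQ(K)$, $R\in\cR(K)$. Here, $\beta$ is regarded as a homomorphism on $N'$. We say that $\fG$ \emph{has Haar weights} if it has a left and a right one.
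\end{definition}

These are the usual conditions $(\id*T)\Gamma(x)=T(x)\oo1$ and $(T'*\id)\Gamma(x)=1\oo T'(x)$ for integrable $x\geq0$, written with slices. Exchanging $\alpha$ with $\beta$ and flipping $\Gamma$ gives a Hopf bimodule over $N^{\op}$ for which left and right are interchanged. We refer to this as \emph{symmetry}.

For an operator-valued weight $T\colon M\to\alpha(N)$, an $M$-module $K$ and $a\in\fn_T$, let
\begin{align*}
\ell_a:=\Lambda_T(a)\oo1\colon K\to H\,{_{\hat\beta}\oo_\alpha}\,K .
\end{align*}
The isometry in the next result is the one constructed by Lesieur \cite{lesieur}, up to a flip.

\begin{proposition}\label{prop:criterion}
Let $T\colon M\to\alpha(N)$ be an operator-valued weight and let $K$ be a faithful $M$-module. Then the following conditions are equivalent:
\begin{enumerate}
\item $T$ is a left Haar weight;
\item there exists an isometry $U\colon H\,{_{\hat\beta}\oo_\alpha}\,K\to K\boxtimes H$ such that for all $a,e\in\fn_T$,
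\begin{align}\label{eq:U1}
(1\oo JeJ)U\ell_a=\Gamma(a)(1\oo R_e);
\end{align}
\item there exists an isometry $U$ between these spaces such that
\begin{align}\label{eq:U2}
\lambda_{Q',Q}(a)\in\fn_T\quad\text{and}\quad\Lambda_T(\lambda_{Q',Q}(a))=(Q'\oo1)^*U\ell_aQ
\end{align}
for all $Q,Q'$ in some total subset of $\cQ(K)$ and all $a$ in some core for $\Lambda_\Phi$ that is contained in $\fn$.
\end{enumerate}
In that case, the isometries in (2) and (3) are unique and coincide, \eqref{eq:U2} holds for all $a\in\fn_T$ and all $Q,Q'$, and
\begin{align}\label{eq:U3}
(1\oo JeJ)U(1\oo R)\Lambda_\Phi(b)=\Gamma(b)(1\oo R_e)\xi
\end{align}
for all $b\in\fn_\Phi$, $e\in\fn_T$ and every bounded vector $\xi\in K$ with associated map $R\in\cR(K)$.
\end{proposition}
\begin{proof}
We have $\lambda_{Q',Q}(a)R_e=(Q'\oo1)^*\Gamma(a)(1\oo R_e)Q$. For fixed $a$, Lemma \ref{lem:graph} therefore shows that \eqref{eq:U1} holds for all $e$ if and only if \eqref{eq:U2} holds for $Q,Q'$ in one, and then in every, total set.

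(1)$\Rightarrow$(3): Choose a basis $(Q_i)$ in $\cQ(K)$. Then
\begin{align}\label{eq:basis}
\sum_i\lambda_{Q_i,Q'}(b)^*\lambda_{Q_i,Q}(a)=\lambda_{Q',Q}(b^*a).
\end{align}
By invariance and polarisation, $U\ell_aQ:=\sum_i(Q_i\oo1)\Lambda_T(\lambda_{Q_i,Q}(a))$ defines an isometry. It satisfies \eqref{eq:U2} for $Q'=Q_i$.

(3)$\Rightarrow$(2): For $a=b\in\fn$, equations \eqref{eq:U1} and \eqref{eq:U3} are equivalent by \eqref{eq:bounded}. Since \eqref{eq:U3} extends from the core to $\fn_\Phi$, we get \eqref{eq:U1} for $a\in\fn$. For $a\in\fn_T$, apply this to $a\alpha(n)$, where $n\in\fn_\nu$ tends boundedly and strongly to $1$.

(2)$\Rightarrow$(1): By \eqref{eq:U1}, $U\ell_az=(z\oo1)U\ell_a$ for all $z$ in the commutant of $M$ on $K$. Hence, (2) passes to multiples and submodules of $K$, that is, to all modules. Now, apply $T$ to \eqref{eq:basis} with $b=a$, $Q'=Q$, and use \eqref{eq:U2}.
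\end{proof}

Assume that $\fG$ has Haar weights $T$ and $T'$, and take $K=H$. Let $\hat\alpha(n)=J\beta(n^*)J$. By symmetry, each $c\in\fn_{T'}$ gives a map $\Lambda_{T'}(c)\colon L^2(N)\to H$ that is left $N$-linear for $\hat\alpha$, and maps
\begin{align*}
Q_c&:=J\Lambda_{T'}(c)J\in\cQ(H), & r_c&:=1\oo\Lambda_{T'}(c)\colon H\to H\,{_\beta\oo_{\hat\alpha}}\,H .
\end{align*}
Moreover, there exists an isometry $V\colon H\,{_\beta\oo_{\hat\alpha}}\,H\to H\boxtimes H$ such that
\begin{align}\label{eq:V1}
(JfJ\oo1)Vr_c=\Gamma(c)(Q_f\oo1)\quad\text{for all }c,f\in\fn_{T'} .
\end{align}
Equations \eqref{eq:U1} and \eqref{eq:V1} imply that for all $x\in M$, $z\in M'$ and $n\in N$,
\begin{align}\label{eq:intertwine}
\begin{aligned}
U\ell_{xa}&=\Gamma(x)U\ell_a, & U\ell_az&=(z\oo1)U\ell_a, & U\ell_a\beta(n)&=(1\oo\hat\beta(n))U\ell_a,\\
Vr_{xc}&=\Gamma(x)Vr_c, & Vr_cz&=(1\oo z)Vr_c, & Vr_c\alpha(n)&=(\hat\alpha(n)\oo1)Vr_c .
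\end{aligned}
\end{align}
For the last column, note that $(1\oo R_e)\beta(n)=1\oo R_{e\alpha(n^*)}$ and use symmetry.

\subsection{Change of base}

Let $\fk$ be a separable Hilbert space. The \emph{amplification} of $\fG$ by $\fk$ has base $\cB(\fk)\oo N$, total algebra $\cB(\fk)\oo M\oo\cB(\bar\fk)$, and embeddings
\begin{align*}
b\oo n&\mapsto b\oo\alpha(n)\oo1, & b\oo n&\mapsto1\oo\beta(n)\oo b^{\top}.
\end{align*}
The relative tensor square of $\fk\oo H\oo\bar\fk$ is $\fk\oo(H\boxtimes H)\oo\bar\fk$, and the comultiplication is $\id\oo\Gamma\oo\id$. For $\fk=\ell^2$, we speak of the \emph{stabilisation} of $\fG$.

Conversely, let $p\in N$ be a projection with central support $1$, and let $q=\alpha(p)\beta(p)$. Then $qH\oo_{pNp}qH=\Gamma(q)(H\boxtimes H)$, so that $\fG$ restricts to a Hopf bimodule with base $pNp$ and total algebra $qMq$, the \emph{corner} of $\fG$ at $p$. If $N=\cB(\fk)\oo N_0$ and $p$ is a minimal projection of $\cB(\fk)$, then matrix units identify $\fG$ with the amplification of this corner.

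\begin{lemma}\label{lem:base-change}
\begin{enumerate}
\item Let $(T_j)$ be left Haar weights for $\fG$, indexed by an orthonormal basis of $\bar\fk$. Then $x\mapsto\sum_j(\id\oo T_j)(x_{jj})\oo1$ is a left Haar weight for the amplification, where the $x_{jj}\in\cB(\fk)\oo M$ are the diagonal entries of $x$.
\item Let $T$ be a left Haar weight such that $\sigma$ fixes $\beta(p)$. Then $x\mapsto T(x)\beta(p)$ is a left Haar weight for the corner at $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Elements of $\cQ(\fk\oo K\oo\bar\fk)$ are bounded matrices $(Q_{lm})$ over $\cQ(K)$, and their convolution operators act trivially on $\cB(\bar\fk)$. We may therefore treat each summand $\id\oo T$ separately. Let $(a_{kl})\in\fn_{\id\oo T}$. By \eqref{eq:U2} and closedness of $\Lambda_T$,
\begin{align*}
\Lambda_T\Big(\sum_l\lambda_{Q',Q_{lm}}(a_{kl})\Big)=(Q'\oo1)^*U\sum_l\ell_{a_{kl}}Q_{lm}.
\end{align*}
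Taking inner products and summing over $k$ and over a basis of maps $Q'$ gives invariance.

(2) The hypothesis implies $q\fn_Tq\subseteq\fn_T$, whence semifiniteness. Every $Q\in\cQ(qK)$ extends uniquely to a map $\tilde Q=\tilde Qp\in\cQ(K)$, and $\lambda_{Q,Q}$ is the restriction of $\lambda_{\tilde Q,\tilde Q}$ to $qMq$.
\end{proof}

\section{Modular theory}\label{sec:modular}

This section develops the modular theory of a Hopf bimodule $\fG$ with Haar weights $T$ and $T'$. The weight $\nu$ remains arbitrary. We define $\Phi$ and $\Psi$ by \eqref{eq:lifted} and write $\sigma=\sigma^\Phi$ and $\sigma'=\sigma^\Psi$.

\subsection{Intertwiners between the fundamental isometries}

Denote by $\cP$ the span of all products $a^*c$, where $a\in\fn$ and $c\in\fn_{T'}$. Then $\cP\subseteq\fn_{T'}\cap\fn^*$ and $\cP\beta(N)\subseteq\cP$.

\begin{lemma}\label{lem:Y}
There exists a linear map $\cP\to\cB(H)$, $p\mapsto Y_p$, such that
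\begin{align}\label{eq:Y}
Y_{a^*c}=\ell_a^*U^*Vr_c\quad\text{for all }a\in\fn,\ c\in\fn_{T'} .
\end{align}
For all $p\in\cP$, $n\in N$, $e\in\fn_T$ and $R\in\cR(H)$,
\begin{enumerate}
\item $Y_p\alpha(n)=\hat\alpha(n)Y_p$ and $Y_p\hat\beta(n)=\beta(n)Y_p$;
\item $(1\oo R_e)^*Vr_p=Y_pJe^*J$;
\item $p_R:=\ell_{p^*}^*U^*(1\oo R)$ lies in $\fn_{T'}$, and $\Lambda_{T'}(p_R)=Y_pR$;
\item $V(1\oo Y_p)=(Y_p\oo1)U^*$ on $H\boxtimes H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p=a^*c$ and $f\in\fn_{T'}$. By \eqref{eq:intertwine} and \eqref{eq:V1}, the operator \eqref{eq:Y} satisfies
\begin{align}\label{eq:Y2}
JfJY_p=\ell_a^*U^*(JfJ\oo1)Vr_c=\ell_a^*U^*\Gamma(c)(Q_f\oo1)=\ell_{p^*}^*U^*(Q_f\oo1).
\end{align}
Hence, $p\mapsto Y_p$ is well-defined. Assertion (1) follows from \eqref{eq:intertwine}, and (2) holds because
\begin{align*}
(1\oo R_e)^*\Gamma(a^*)Vr_c=\ell_a^*U^*(1\oo Je^*J)Vr_c=Y_pJe^*J .
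\end{align*}

(3) The operator $p_R$ commutes with $M'$ by \eqref{eq:intertwine}, and $p_RQ_f=JfJY_pR$ by \eqref{eq:Y2}. Now, apply Lemma \ref{lem:graph} to $T'$.

(4) For $b\in\fn_T$, let $c_R(b):=(1\oo R)^*U\ell_b\in M$. If $R=Je^*JR'$ with $e\in\fn_T$, then $c_R=\rho_{R',R_e}$ on $\fn_T$ by \eqref{eq:U1}. Letting $e$ tend to $1$, we conclude from coassociativity that every map $c_R$ commutes with every $\lambda_{Q',Q}$ on $\fn_T$.

Multiply both sides of (4) by $(Q\oo1)^*(JfJ\oo1)$ on the left and by $1\oo R$ on the right. By (3) and \eqref{eq:V1}, the left hand side becomes $\lambda_{Q,Q_f}(p_R)=\lambda_{Q_f,Q}(c_R(p^*))^*$. By \eqref{eq:Y2} and \eqref{eq:U2},
\begin{align*}
Y_p^*Jf^*JQ=(Q_f\oo1)^*U\ell_{p^*}Q=\Lambda_T(\lambda_{Q_f,Q}(p^*)),
\end{align*}
so that the right hand side becomes $c_R(\lambda_{Q_f,Q}(p^*))^*$. The two expressions agree, and $Q,f,R$ were arbitrary.
\end{proof}

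We recover Lesieur's unitarity theorem \cite{lesieur}, by an argument that goes back to \cite{kv1}.

\begin{corollary}
The isometries $U$ and $V$ are unitary.
\end{corollary}
\begin{proof}
Let $H_0$ be the closed span of the ranges of all $Y_p$. It is invariant under $\beta(N)$ and $\hat\alpha(N)$. By Lemma \ref{lem:Y} (2), the range of $V$ lies in $H_0\oo_NH$. Since $Y_p\oo1=V(1\oo Y_p)U$, the latter space lies in $V(H\oo_NH_0)$. As $V$ is injective, $H_0=H$ and $V$ is surjective. For $U$, use symmetry.
\end{proof}

\subsection{The basic construction and the scaling group}

Let $M_1=\hat\alpha(N)'$ be the basic construction for $\beta(N)\subseteq M$. For $c,d\in\fn_{T'}$, write $|c\rangle\langle d|:=\Lambda_{T'}(c)\Lambda_{T'}(d)^*$. By \cite[\S10]{en}, these operators span a $\sigma$-weakly dense subspace of $M_1$, and there exists an operator-valued weight $T_1\colon M_1\to M$ such that $T_1(|c\rangle\langle d|)=cd^*$ and $\sigma_t^{\Psi\circ T_1}=\Ad\nabla_\Psi^{it}$.

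We compose $T_1$ with the \emph{left} weight and let $\Phi_1:=\Phi\circ T_1$. Then
\begin{align*}
\sigma_t^{\Phi_1}(|c\rangle\langle d|)=|c_t\rangle\langle d_t|,\quad\text{where }c_t=[D\Phi:D\Psi]_t\,\sigma'_t(c).
\end{align*}
Since $(a^*c)_t=\sigma_t(a)^*c_t$, the elements $|p\rangle\langle q|$ with $p,q\in\cP$ span a $\sigma$-weakly dense, $\sigma^{\Phi_1}$-invariant $*$-subalgebra. For $c,c'\in\fn_{T'}$ and $d,d'\in\fn_{T'}\cap\fn_\Phi^*$,
\begin{align*}
\Phi_1\big((|c'\rangle\langle d'|)^*|c\rangle\langle d|\big)=\Phi(d'T'(c'^*c)d^*)=\langle r_c\Lambda_\Phi(d^*),r_{c'}\Lambda_\Phi(d'^*)\rangle .
\end{align*}
We can therefore realise the GNS-map $\Lambda_1$ of $\Phi_1$ on $H\boxtimes H$ in such a way that
\begin{align}\label{eq:gns}
\Lambda_1(|c\rangle\langle d|)=Vr_c\Lambda_\Phi(d^*).
\end{align}
Then $M\subseteq M_1$ acts via $\Gamma$, and the vectors $\Lambda_1(|p\rangle\langle q|)$ with $p,q\in\cP$ span a core for the Tomita operator $S_1$ of $\Phi_1$. The modular operator $\nabla_1=S_1^*S_1$ satisfies
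\begin{align}\label{eq:nabla-gamma}
\nabla_1^{it}\Gamma(x)\nabla_1^{-it}=\Gamma(\sigma_t(x))\quad\text{for all }x\in M .
\end{align}

\begin{lemma}\label{lem:gns}
Let $p,q\in\cP$, $e\in\cT$, $b\in\fn_T$ and $X=Y_pY_q^*\in M_1$. Then $X\sigma_{-i/2}(e^*)$ and $bX$ lie in $\fn_{\Phi_1}$, and
\begin{align*}
\Lambda_1(X\sigma_{-i/2}(e^*))&=(1\oo R_e)Y_p\Lambda_\Phi(q^*), & \Lambda_1(bX)&=U\ell_bY_p\Lambda_\Phi(q^*).
\end{align*}
\end{lemma}
\begin{proof}
Let $y=\sigma_{-i/2}(e^*)$, so that $\Lambda_\Phi(y)=J\Lambda_\Phi(e)$, and choose a basis $(R_i)$ in $\cR(H)$. By Lemma \ref{lem:Y} (3),
\begin{align*}
Xy=\sum_iY_pR_iR_i^*Y_q^*y=\sum_i|p_{R_i}\rangle\langle y^*q_{R_i}| .
\end{align*}
By \eqref{eq:gns}, $\Lambda_1$ maps the $i$-th summand to $V(1\oo Y_p)(1\oo R_iR_i^*)U\ell_{q^*}\Lambda_\Phi(y)$. Closedness of $\Lambda_1$, Lemma \ref{lem:Y} (4) and \eqref{eq:bounded} give
\begin{align*}
\Lambda_1(Xy)=V(1\oo Y_p)U\ell_{q^*}\Lambda_\Phi(y)=(Y_p\oo1)\ell_{q^*}J\Lambda_\Phi(e)=(1\oo R_e)Y_p\Lambda_\Phi(q^*).
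\end{align*}
Apply $\Gamma(b)$ and use \eqref{eq:U1} to get $\Lambda_1(bXy)=(1\oo JeJ)U\ell_bY_p\Lambda_\Phi(q^*)$. The second formula follows when $e$ and $y$ tend to $1$.
\end{proof}

The next result is the key step. For $R\in\cR(H)$, let $R^{(t)}:=\nabla^{it}R\nabla_\nu^{-it}\in\cR(H)$.

\begin{proposition}\label{prop:split}
There exists a one-parameter group of unitaries $D_t$ on $H$ such that $\Ad D_t\circ\beta=\beta\circ\sigma_t^\nu$ and $\nabla_1^{it}=D_t\oo\nabla^{it}$, in the sense that
\begin{align}\label{eq:split}
\nabla_1^{it}(1\oo R)=(1\oo R^{(t)})D_t\quad\text{for all }R\in\cR(H).
\end{align}
\end{proposition}
\begin{proof}
We apply Lemma \ref{lem:analytic} to $S_1$, the flow $\vartheta_t=\Ad\nabla^{it}$ on $\alpha(N)'$, the span $\Theta$ of all $R_eR_g^*$ with $e,g\in\cT$, and the maps
\begin{align*}
\pi(\theta)&=1\oo\theta, & \pi'(\theta)&=U(J\theta J\oo1)U^* .
\end{align*}
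Let $\theta=R_eR_g^*$, $b=\sigma_{i/2}(e)$ and $h=\sigma_{-i/2}(g)$. Since $\vartheta_z(\theta)=R_{\sigma_{\bar z}(e)}R^*_{\sigma_z(g)}$, we have $\pi'(\vartheta_{-i/2}(\theta))=U\ell_b\ell_h^*U^*$. Let $p,q\in\cP$. Then $h^*q\in\cP$, and by Lemma \ref{lem:Y} (2) and Lemma \ref{lem:gns},
\begin{align*}
\pi(\theta)\Lambda_1(|p\rangle\langle q|)&=(1\oo R_e)Y_pJg^*J\Lambda_\Phi(q^*)\\
&=(1\oo R_e)Y_p\Lambda_\Phi(q^*h)=\Lambda_1(Y_pY_{h^*q}^*b^*).
\end{align*}
By the second formula in Lemma \ref{lem:gns}, this vector lies in the domain of $S_1$. Using \eqref{eq:Y}, we find that its image is
\begin{align*}
\Lambda_1(bY_{h^*q}Y_p^*)=U\ell_bY_{h^*q}\Lambda_\Phi(p^*)&=U\ell_b\ell_h^*U^*Vr_q\Lambda_\Phi(p^*)\\
&=\pi'(\vartheta_{-i/2}(\theta))S_1\Lambda_1(|p\rangle\langle q|).
\end{align*}
Thus, the hypothesis of Lemma \ref{lem:analytic} holds on a core for $S_1$, and hence on its domain. We conclude that $\nabla_1^{it}(1\oo\theta)\nabla_1^{-it}=1\oo\vartheta_t(\theta)$ for all $\theta\in\alpha(N)'$.

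Let $H_t$ be the space $H$ with the right action $\beta\circ\sigma^\nu_{-t}$. The formula $(1\oo R)\xi\mapsto(1\oo R^{(t)})\xi$ defines a unitary $W_t\colon H\boxtimes H\to H_t\oo_NH$ which also conjugates $1\oo\theta$ into $1\oo\vartheta_t(\theta)$. Hence, $\nabla_1^{it}W_t^*$ commutes with $1\oo\alpha(N)'$ and equals $D_t\oo1$ for a unique $N$-linear unitary $D_t\colon H_t\to H$. This is \eqref{eq:split}, which implies the group law.
\end{proof}

\begin{theorem}\label{thm:scaling}
There exists a unique one-parameter group of automorphisms $\tau_t$ of $M$ such that $\tau_t\circ\beta=\beta\circ\sigma_t^\nu$ and
\begin{align}\label{eq:scaling}
\Gamma\circ\sigma_t=(\tau_t*\sigma_t)\circ\Gamma .
\end{align}
Each $\tau_t$ is an automorphism of $\fG$ over $\sigma_t^\nu$.
\end{theorem}
\begin{proof}
For $Q\in\cQ(H)$, let $Q^{(t)}=D_tQ\nabla_\nu^{-it}$. Then \eqref{eq:split} implies $\nabla_1^{it}(Q\oo1)=(Q^{(t)}\oo1)\nabla^{it}$. With \eqref{eq:nabla-gamma}, we get
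\begin{align}\label{eq:slices}
\sigma_t(\lambda_{Q',Q}(x))&=\lambda_{Q'^{(t)},Q^{(t)}}(\sigma_t(x)), & D_t\rho_{R',R}(x)D_t^*&=\rho_{R'^{(t)},R^{(t)}}(\sigma_t(x)).
\end{align}
Hence, the von Neumann algebra $M_0$ generated by all $\lambda_{Q',Q}(x)$ is $\sigma$-invariant. Since $\lambda_{Q',Q}(a)\alpha(n)=\lambda_{Q',Qn}(a)$ and $U$ is surjective, \eqref{eq:U2} shows that $\Lambda_\Phi(M_0\cap\fn_\Phi)$ is dense in $H$. The support $f$ of the left ideal $M_0\cap\fn_\Phi$ is fixed by $\sigma$, so that $JfJ$ fixes this dense subspace and $f=1$. By Takesaki's theorem \cite[IX.4.2]{takesaki}, there exists a $\Phi$-preserving conditional expectation onto $M_0$. Its Jones projection is $1$, whence $M_0=M$.

By symmetry, the elements $\rho_{R',R}(x)$ generate $M$ as well. The second equation in \eqref{eq:slices} now shows that $\tau_t:=\Ad D_t$ preserves $M$ and is determined by \eqref{eq:scaling}. Evaluating \eqref{eq:scaling} on $\alpha(n)$, we get $\tau_t\circ\alpha=\alpha\circ\sigma_t^\nu$. Finally, by coassociativity,
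\begin{align*}
((\Gamma\circ\tau_t)*\sigma_t)\circ\Gamma=(\id*\Gamma)\circ\Gamma\circ\sigma_t=(\tau_t*\tau_t*\sigma_t)\circ(\Gamma*\id)\circ\Gamma .
\end{align*}
Slicing the third leg gives $\Gamma\circ\tau_t=(\tau_t*\tau_t)\circ\Gamma$ on the generators $\rho_{R',R}(x)$.
\end{proof}

We call $\tau$ the \emph{scaling group}.

\subsection{Uniqueness of Haar weights and the modular flow}

We first strengthen left invariance.

\begin{lemma}\label{lem:strong}
Let $x\in M$ and let $Z\colon H\to H\boxtimes H$ be bounded. If $\Gamma(x)(1\oo R_e)=(1\oo JeJ)Z$ for all $e\in\fn_T$, then $x\in\fn_T$ and $Z=U\ell_x$.
\end{lemma}
\begin{proof}
We may assume $\|Z\|\leq1$. Then $x$ belongs to
\begin{align*}
\mathcal{C}:=\{b\in M:\|\Gamma(b)(1\oo R_e)\|\leq\|e\|\text{ for all }e\in\fn_T\}.
\end{align*}
This set is convex, $\sigma$-weakly closed and stable under left multiplication by contractions. It is $\sigma$-invariant by \eqref{eq:nabla-gamma} and \eqref{eq:split}.

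Let $b\in\mathcal{C}\cap\fn_\Phi$ and let $\xi$ be a bounded vector with associated map $R$. Letting $e$ tend to $1$ in \eqref{eq:U3}, we get $\|(1\oo R)\Lambda_\Phi(b)\|\leq\|\xi\|$. For $a$ in the core $\fn$, we have $\langle T(a^*a)\xi,\xi\rangle=\|(1\oo R)\Lambda_\Phi(a)\|^2$. Lower semicontinuity, first in $a$ and then in $\xi$, gives $T(b^*b)\leq1$.

Now, $x$ lies in the $\sigma$-weak closure of the elements $ux'$, where $u\in\fn_\Phi$ is a contraction and $x'$ is a Gaussian average of the elements $\sigma_t(x)$. These products lie in $\mathcal{C}\cap\fn_\Phi$ because $x'$ is entire. Hence, $T(x^*x)\leq1$, and $Z=U\ell_x$ by \eqref{eq:U1}.
\end{proof}

\begin{proposition}\label{prop:translation}
\begin{enumerate}
\item If $x\in M\cap\beta(N)'$ and $\Gamma(x)=x\oo1$, then $x\in\alpha(N)$.
\item Let $\kappa$ be an automorphism of $M$ such that $\kappa(\alpha(N))=\alpha(N)$, $\kappa\circ\beta=\beta$ and $\Gamma\circ\kappa=(\kappa*\id)\circ\Gamma$. Then $T\circ\kappa=\kappa\circ T$.
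\end{enumerate}
\end{proposition}
\begin{proof}
Let $a,b\in\fn_T$.

(1) Since $\Gamma(ax)(1\oo R_e)=(1\oo JeJ)U\ell_ax$, Lemma \ref{lem:strong} gives $ax\in\fn_T$ and $\ell_{ax}=\ell_ax$. Hence, $T(b^*a)x=T(b^*ax)\in\alpha(N)$, and the elements $T(b^*a)$ span a $\sigma$-weakly dense ideal of $\alpha(N)$.

(2) The standard implementation $k$ of $\kappa$ commutes with $\beta(N)$, and
\begin{align*}
\Gamma(\kappa(a))(1\oo R_e)=(1\oo JeJ)(k\oo1)U\ell_ak^* .
\end{align*}
By Lemma \ref{lem:strong}, $\kappa(a)\in\fn_T$ and $T(\kappa(a^*a))=\kappa(T(a^*a))$. The same applies to $\kappa^{-1}$. Thus, $T$ and $\kappa^{-1}\circ T\circ\kappa$ have the same ideal $\fn_T$ and agree on $\fn_T^*\fn_T$. They coincide because $\fn_T\alpha(\fn_\nu)$ spans a core for both compositions with $\nu\circ\alpha^{-1}$.
\end{proof}

\begin{theorem}\label{thm:uniqueness}
Let $\fG$ be a Hopf bimodule with Haar weights $T$ and $T'$.
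\begin{enumerate}
\item There exist flows $\gamma^T$ and $\gamma^{T'}$ on $N$, independent of $\nu$, such that $\sigma_t\circ\beta=\beta\circ\gamma_t^T$ and $\sigma'_t\circ\alpha=\alpha\circ\gamma_t^{T'}$.
\item An operator-valued weight $T_2\colon M\to\alpha(N)$ is a left Haar weight if and only if $[DT_2:DT]_t\in\beta(N)$ for all $t$. In that case, $T_2$ and $T$ yield the same unitary $U$ and the same scaling group.
\item The flows $\gamma^{T_2}$, where $T_2$ is a left Haar weight, are exactly the perturbations of $\gamma^T$. The corresponding statement holds for right Haar weights.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By \eqref{eq:scaling}, $x=\sigma_t(\beta(n))\in M\cap\alpha(N)'$ satisfies $\Gamma(x)=1\oo x$. Hence, $x\in\beta(N)$ by the symmetric version of Proposition \ref{prop:translation} (1). The claim for $\sigma'$ follows by symmetry.

(2) Let $u_t=[DT_2:DT]_t$. If $T_2$ is a left Haar weight, then $T$ and $T_2$ combine to a left Haar weight for the amplification by $\C^2$, by Lemma \ref{lem:base-change}. Its modular group maps $1\oo1\oo e_{21}$ to $1\oo u_t\oo e_{21}$. Applying (1) to the amplification, we find $u_t\in\beta(N)$.

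Conversely, assume $u_t\in\beta(N)$, and let $\Phi_2=\nu\circ\alpha^{-1}\circ T_2$. The group of isometries $\varsigma_t(c)=\sigma_t(c)u_t^*$ preserves $\beta(N)$. Let $c\in\beta(N)$ be entire for $\varsigma$, and let $z=J\varsigma_{i/2}(c)^*J\in\hat\alpha(N)$. Then $\Lambda_{\Phi_2}(xc)=z\Lambda_\Phi(x)$ for $x\in\fn_\Phi$, as one sees from the balanced weight. Since $c$ commutes with $\alpha(N)$, also $\Lambda_{T_2}(ac)=z\Lambda_T(a)$ for $a\in\fn_T$. As $\lambda_{Q',Q}(ac)=\lambda_{Q',Q}(a)c$, we obtain
\begin{align}\label{eq:perturb}
\Lambda_{T_2}(\lambda_{Q',Q}(ac))=(Q'\oo1)^*(1\oo z)U\ell_aQ .
\end{align}
In the special case $T_2=T$, comparison with \eqref{eq:U2} shows that $(1\oo z)U=U(z\oo1)$ for a dense set of $z\in\hat\alpha(N)$, and hence for all of them. In the general case, \eqref{eq:perturb} therefore says that $T_2$ and $U$ satisfy \eqref{eq:U2} at $ac$. The elements $ac$ with $a\in\fn$ span a $\sigma$-weakly dense left ideal, which is invariant because $\sigma_t^{\Phi_2}(ac)=u_t\sigma_t(a)\varsigma_t(c)$. By Proposition \ref{prop:criterion}, $T_2$ is a left Haar weight with unitary $U$. Since $\Gamma(u_t)=1\oo u_t$, equation \eqref{eq:scaling} holds for $\sigma^{\Phi_2}$ with the same $\tau$.

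(3) A family $u_t=\beta(v_t^*)$ is a cocycle for $\sigma$ if and only if $v$ is a cocycle for $\gamma^T$, and then $\Ad u_t\circ\beta=\beta\circ\Ad v_t$. By Connes' converse theorem \cite[VIII.3.8]{takesaki}, every such $u$ equals $[D\Phi_2:D\Phi]$ for some weight $\Phi_2$. The modular groups of $\Phi_2$ and $\Phi$ agree on $\alpha(N)$, so that $\Phi_2=\nu\circ\alpha^{-1}\circ T_2$ for some $T_2$. Now, use (2).
\end{proof}

Perturbations do not affect the centre, so that the following notion depends on $\fG$ alone.

\begin{definition}
The \emph{modular flow} of a Hopf bimodule with Haar weights is the restriction of $\gamma^T$ to $\cZ(N)$, where $T$ is any left Haar weight.
\end{definition}

\section{Relatively invariant weights and duality}\label{sec:relative}

Following \cite{enock}, a \emph{measured quantum groupoid} is a tuple $(\fG,T,T',\nu)$ as in Section \ref{sec:modular} for which $\sigma$ and $\sigma'$ commute. In this section, we characterise the Hopf bimodules that underlie one and deduce a duality for all the others.

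\subsection{Commutation of the modular groups}

\begin{proposition}\label{prop:commute}
Let $\fG$ be a Hopf bimodule with Haar weights $T$ and $T'$.
\begin{enumerate}
\item If $\nu$ is invariant under $\gamma^T$ and $\gamma^{T'}$, then $\sigma$ and $\sigma'$ commute.
\item If $\sigma$ and $\sigma'$ commute, then $\nu\circ\gamma^T_t=\nu(k^t\,\cdot\,)$ for a positive, non-singular, $\gamma^T$-invariant operator $k$ affiliated with $\cZ(N)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\gamma=\gamma^T$. As for quantum groups \cite{kv1}, we consider $\kappa_t:=\sigma_t\circ\tau_{-t}$. By Theorem \ref{thm:scaling},
\begin{align*}
\kappa_t\circ\alpha&=\alpha, & \kappa_t\circ\beta&=\beta\circ\gamma_t\circ\sigma^\nu_{-t}, & \Gamma\circ\kappa_t&=(\id*\kappa_t)\circ\Gamma .
\end{align*}
The symmetric version of Proposition \ref{prop:translation} (2) gives
\begin{align}\label{eq:psi-kappa}
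\Psi\circ\kappa_t=\nu\circ\gamma_t\circ\sigma^\nu_{-t}\circ\beta^{-1}\circ T' .
\end{align}

(1) By symmetry, there exist automorphisms $\tau'_s$ of $\fG$ over $\sigma^\nu_{-s}$ such that $\kappa'_s:=\sigma'_s\circ\tau'_{-s}$ satisfies $\Gamma\circ\kappa'_s=(\kappa'_s*\id)\circ\Gamma$. Applying $\Gamma$, we see that $\kappa_t$ and $\kappa'_s$ commute. By \eqref{eq:psi-kappa}, $\kappa_t$ preserves $\Psi$. It therefore commutes with $\sigma'_s$, and hence with $\tau'_s$. Likewise, $\kappa'_s$ commutes with $\tau_t$. Finally, $\tau'_{-s}\circ T\circ\tau'_s$ is a left Haar weight with scaling group $\tau'_{-s}\circ\tau_t\circ\tau'_s$, so that $\tau_t$ and $\tau'_s$ commute by Theorem \ref{thm:uniqueness} (2). Thus, $\sigma_t=\kappa_t\circ\tau_t$ commutes with $\sigma'_s=\kappa'_s\circ\tau'_s$.

(2) Restricting to $\beta(N)$, we find that $\gamma$ commutes with $\sigma^\nu$. Hence, $\nu\circ\gamma_t=\nu(k_t\,\cdot\,)$ with $k_t$ affiliated with $\cZ(N)$. Likewise, $c:=[D\Psi\circ\sigma_t:D\Psi]_s$ lies in $\cZ(M)$. By \eqref{eq:psi-kappa},
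\begin{align*}
\Psi\circ\sigma_t=\nu\circ\gamma_t\circ\beta^{-1}\circ(\tau_{-t}\circ T'\circ\tau_t),
\end{align*}
and the map in brackets is a right Haar weight. The symmetric version of Theorem \ref{thm:uniqueness} (2) and the chain rule give $c=\beta(k_t^{is})\alpha(l)$ for some unitary $l\in N$. Then $\alpha(l)$ commutes with $\alpha(N)$, that is, $l$ is central. Consequently, $\sigma$ fixes $\alpha(l)$ and $c$, and so $\gamma$ fixes $k_t$. It follows that $k_{s+t}=k_sk_t$. Since $t\mapsto k_t^{is}=[D\nu\circ\gamma_t:D\nu]_s$ is continuous, $k_t=k_1^t$.
\end{proof}

\subsection{Invariant weights for flows}

The first of the next two lemmas is a consequence of the uniqueness of dominant weights \cite{ct}. We include the proof because the formulas are used in Section \ref{sec:examples}. Let $(l_s\xi)(r)=\xi(r-s)$ on $L^2(\R)$, and let $\omega=\Tr(k\,\cdot\,)$ be the weight on $\cB(L^2(\R))$ with $k^{is}=l_s$.

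\begin{lemma}\label{lem:dominant}
\begin{enumerate}
\item Let $\gamma$ be a flow and $\chi$ a weight on $N$. Then the unitaries $w_t\in N\oo L^\infty(\R)$ given by $w_t(r)=[D\chi:D\chi\circ\gamma_{-t}]_r$ form a cocycle for $\gamma\oo\id$, and $\Ad w_t\circ(\gamma_t\oo\id)$ preserves $\chi\oo\omega$.
\item If $N$ is properly infinite, there exists a weight $\nu$ on $N$ such that every flow on $N$ has a perturbation that preserves $\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The function $(t,r)\mapsto w_t(r)$ is strongly continuous \cite[\S X.1]{takesaki}, and the cocycle identity is the chain rule. With $\chi'=\chi\circ\gamma_{-t}$, we have $w_t(r)\sigma_s^{\chi'}(w_t(r-s))^*=w_t(s)$, that is, $w_t\sigma_s^{\chi'\oo\omega}(w_t^*)=[D\chi\oo\omega:D\chi'\oo\omega]_s$. Hence, $(\chi\oo\omega)\circ\Ad w_t=\chi'\oo\omega$.

(2) A sequence of isometries $v_j\in N$ with $\sum_jv_jv_j^*=1$ identifies $N$ with $N\oo\cB(L^2(\R))$. It identifies the perturbation of any flow $\gamma$ by the cocycle $\sum_jv_j\gamma_t(v_j^*)$ with $\gamma\oo\id$. Now, take $\nu=\chi\oo\omega$.
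\end{proof}

\begin{lemma}\label{lem:finite}
Let $\gamma$ be a flow and $\nu$ a weight on a finite von Neumann algebra $N$. Assume that $\nu\circ\gamma_t=\nu(k^t\,\cdot\,)$ for a $\gamma$-invariant $k$ affiliated with $\cZ(N)$. Then $\cZ(N)$ has a $\gamma$-invariant weight.
\end{lemma}
\begin{proof}
The restriction of $\nu$ to the centre need not be semifinite, so we modify it. Let $E$ be the centre-valued trace, let $\mathcal{S}=\{x\in N:0\leq x\leq1,\ E(x)\geq1/2\}$, and put
\begin{align*}
\mu(z):=\inf_{x\in\mathcal{S}}\nu(zx)\quad\text{for }z\in\cZ(N)^+ .
\end{align*}
Write $\nu=\mu_0\circ E(h\,\cdot\,)$ with a weight $\mu_0$ on $\cZ(N)$ and a positive, non-singular $h$, and let $f=\inf_{x\in\mathcal{S}}E(hx)$ in the extended positive cone of $\cZ(N)$. Where $E(1_{[0,n]}(h))\geq1/2$, we have $f\leq n$. Where $E(1_{[0,\varepsilon)}(h))\leq1/4$, we have $f\geq\varepsilon/4$. Hence, $0<f<\infty$ almost everywhere. Since $\mathcal{S}$ is stable under patching along central projections, it contains for every $\varepsilon>0$ an $x$ with $E(hx)\leq(1+\varepsilon)f$. Thus, $\mu=\mu_0(f\,\cdot\,)$ is a weight. As $\gamma$ preserves $\mathcal{S}$, we have $\mu\circ\gamma_t=\mu(k^t\,\cdot\,)$.

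Cutting by spectral projections of $k$ and reversing time, we may assume that $k=1$, in which case we are done, or that $k\geq c$ for some constant $c>1$. Let $p\in\cZ(N)$ be a projection with $\mu(p)<\infty$. Then $q=\bigvee_{n\geq0}\gamma_{-n}(p)$ has finite measure, and the projections $\gamma_{-n}(q)$ decrease to $0$. With $r=q-\gamma_{-1}(q)$, the projections $\gamma_n(r)$, $n\in\mathbb{Z}$, are mutually orthogonal and cover $p$. In particular, $\int_\R\gamma_t(r)\intd t\leq1$. Therefore, $z\mapsto\int_\R\gamma_t(z)\intd t$ is a semifinite operator-valued weight from $\cZ(N)$ to its fixed point algebra. Its composition with any weight on the latter is invariant.
\end{proof}

\subsection{The characterisation}

We need two results of Enock and Lesieur \cite[\S3]{enock}, \cite{lesieur} on a measured quantum groupoid $(\fG,T,T',\nu)$. We only apply them when $\nu$ is invariant under $\gamma^T$.
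\begin{enumerate}
\item[(EL1)] There exists an involutive $*$-anti-automorphism $\mathsf{R}$ of $M$, the co-inverse, such that $\mathsf{R}\circ\alpha=\beta$ and $\mathsf{R}\circ T\circ\mathsf{R}$ is a right Haar weight.
\item[(EL2)] The unitary $U$ determines a dual Hopf bimodule $\hat\fG=(N,\hat M,\alpha,\hat\beta,\hat\Gamma)$. It underlies a measured quantum groupoid with base weight $\nu$ whose left Haar weight $\hat T$ satisfies $\gamma^{\hat T}_t=\gamma^T_{-t}$, and its dual is $\fG$.
\end{enumerate}
Since an anti-automorphism reverses modular groups, $\gamma_t^{\mathsf{R}T\mathsf{R}}=\gamma^T_{-t}$ in (EL1).

\begin{theorem}\label{thm:main}
Let $\fG$ be a Hopf bimodule with Haar weights, and let $z$ be the largest finite central projection of its base $N$. Then the following conditions are equivalent:
\begin{enumerate}
\item $\fG$ underlies a measured quantum groupoid;
\item there exist Haar weights $T$ and $T'$ and a weight $\nu$ on $N$ that is invariant under $\gamma^T$ and $\gamma^{T'}$;
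\item $\cZ(N)z$ has a weight that is invariant under the modular flow.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{prop:commute} (1) shows that (2) implies (1). Proposition \ref{prop:commute} (2) and Lemma \ref{lem:finite}, applied to $Nz$, show that (1) implies (3). If $z=0$, then (2) holds by Lemma \ref{lem:dominant} (2) and Theorem \ref{thm:uniqueness} (3). This proves the theorem for a properly infinite base.

For general $\fG$, let $T,T'$ be Haar weights. The stabilisation of $\fG$ has Haar weights $\id\oo T\oo\Tr$ and $\Tr\oo T'\oo\id$, with flows $\id\oo\gamma^T$ and $\id\oo\gamma^{T'}$. It satisfies (2) by the case just treated. By (EL1), it has a pair of Haar weights whose flows are inverse to one another. Theorem \ref{thm:uniqueness} (3) implies that
\begin{align*}
\gamma_t^{T'}=\gamma^T_{-t}\quad\text{on }\cZ(N).
\end{align*}

Now, assume (3). The composition of an invariant weight on $\cZ(N)z$ with the centre-valued trace is a trace on $Nz$ that is invariant under both $\gamma^T$ and $\gamma^{T'}$. On $N(1-z)$, we take the weight of Lemma \ref{lem:dominant} (2) and perturb the two flows accordingly, by cocycles that are trivial on $Nz$. By Theorem \ref{thm:uniqueness} (3), the perturbed flows come from Haar weights, and (2) follows.
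\end{proof}

\begin{corollary}\label{cor:stable}
A Hopf bimodule with Haar weights underlies a measured quantum groupoid if its base is properly infinite or has atomic centre. Its stabilisation always underlies one.
\end{corollary}
\begin{proof}
Every flow on an atomic, commutative von Neumann algebra is trivial.
\end{proof}

\begin{remark}
Let $M_0\subseteq M_1$ be an inclusion of $\sigma$-finite von Neumann algebras of depth 2 with a regular operator-valued weight. Then $M_0'\cap M_2$ is a Hopf bimodule with Haar weights over $M_0'\cap M_1$ \cite{ev}, \cite[\S3]{enock}. Theorem \ref{thm:main} and its corollaries apply to it without the hypothesis of \cite{enock3} that $M_0'\cap M_1$ has a weight that is invariant under the modular group of the operator-valued weight.
\end{remark}

\subsection{Duality}

By Theorem \ref{thm:uniqueness} (2), the dual Hopf bimodule in (EL2) does not depend on the choice of $T$, $T'$ and $\nu$. Let $p\in\cB(\ell^2)$ be a minimal projection. For any Hopf bimodule $\fG$ with Haar weights, we define $\hat\fG$ to be the corner at $p\oo1$ of the dual of the stabilisation of $\fG$.

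\begin{corollary}\label{cor:duality}
Let $\fG$ be a Hopf bimodule with Haar weights. Then $\hat\fG$ is a Hopf bimodule with Haar weights over the same base, and its dual is isomorphic to $\fG$.
\end{corollary}
\begin{proof}
Choose weights for the stabilisation as in Theorem \ref{thm:main} (2). The flow $\gamma$ of the left Haar weight is a perturbation of a flow that fixes $p\oo1$. By (EL2) and (EL1), the dual has a left and a right Haar weight with flows $t\mapsto\gamma_{-t}$ and $\gamma$. By Theorem \ref{thm:uniqueness} (3), it also has Haar weights whose flows fix $p\oo1$, and these pass to the corner $\hat\fG$ by Lemma \ref{lem:base-change} (2). The stabilisation of $\hat\fG$ is the dual of the stabilisation of $\fG$, so that biduality follows from (EL2).
\end{proof}

\section{Completion of algebraic quantum groupoids}\label{sec:completion}

We now pass from algebra to von Neumann algebras. The construction of the comultiplication follows the pattern of \cite{kvd} and \cite{timdyn}; compare the announcement in \cite{timint}. The integrals are then extended using Lemma \ref{lem:analytic} and Proposition \ref{prop:criterion}.

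\subsection{Measured multiplier Hopf $*$-algebroids}

Let $(\mathcal{A},\mu,\phi,\psi)$ be a measured multiplier Hopf $*$-algebroid in the sense of \cite[\S4.1]{tim}. It has a non-degenerate, idempotent total $*$-algebra $A$, commuting $*$-subalgebras $B,C$ of the multiplier algebra with $A=BA=CA$, and anti-isomorphisms $S_B\colon B\to C$ and $S_C\colon C\to B$ such that $S_B(x^*)=S_C^{-1}(x)^*$. The left comultiplication $\Delta_B$ is a representation of $A$ on the quotient $A\oo_lA$ of $A\oo A$ by the relations $xa\oo b=a\oo S_B(x)b$, where $x\in B$.

Write $(a\cdot\upsilon\cdot b)(c)=\upsilon(bca)$ and $\upsilon^*(c)=\overline{\upsilon(c^*)}$ for functionals $\upsilon$ on $A$. We use the following facts from \cite[\S2, \S\S3.2--3.5, \S4.1]{tim}.
\begin{enumerate}
\item[(A1)] The functionals $\mu_C$, $\mu_B=\mu_C\circ S_B$, $\phi$ and $\psi$ are positive and faithful and have modular automorphisms. That of $\mu_C$ is $S_B\circ S_C$. The four spaces $A\cdot\phi$, $\phi\cdot A$, $A\cdot\psi$ and $\psi\cdot A$ coincide and are denoted by $\hat A$.
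\item[(A2)] Each $\upsilon\in\hat A\cup\{\phi,\psi\}$ factorises uniquely as $\mu_B\circ{_B\upsilon}=\mu_C\circ{_C\upsilon}$ through maps of left modules ${_B\upsilon}\colon A\to B$ and ${_C\upsilon}\colon A\to C$. For $\phi$ and $\psi$, these maps are surjective, and ${_C\phi}$ and ${_B\psi}$ are bimodule maps. We obtain slice maps $A\oo_lA\to A$,
\begin{align*}
(\id\oo\upsilon)(a\oo b)&=S_B^{-1}({_C\upsilon}(b))a, & (\upsilon\oo\id)(a\oo b)&=S_B({_B\upsilon}(a))b .
\end{align*}
\item[(A3)] The elements $\Delta_B(c)(a\oo1)$ span $A\oo_lA$, and so do the elements $\Delta_B(c)(1\oo b)$. For $x\in B$ and $y\in C$, we have $\Delta_B(xyc)=(y\oo x)\Delta_B(c)$ and
\begin{align*}
\Delta_B(c)(xa\oo1)&=\Delta_B(c)(a\oo1)(1\oo S_B(x)),\\
\Delta_B(c)(1\oo S_B(x)b)&=\Delta_B(c)(1\oo b)(x\oo1).
\end{align*}
\item[(A4)] The formulas
\begin{align*}
\rho(\upsilon)(c)a&=(\id\oo\upsilon)(\Delta_B(c)(a\oo1)), & \lambda(\upsilon)(c)b&=(\upsilon\oo\id)(\Delta_B(c)(1\oo b))
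\end{align*}
give $\rho(\phi)={_C\phi}$ and $\lambda(\psi)={_B\psi}$. For $\upsilon\in\hat A$, they define two commuting families of maps $A\to A$. The images of either family span $A$, and $\rho(\upsilon)(c)^*=\rho(\upsilon^*)(c^*)$, $\lambda(\upsilon)(c)^*=\lambda(\upsilon^*)(c^*)$.
\end{enumerate}

Let $\Lambda_C\colon C\to\fh$ be the GNS-map of $\mu_C$. By (A1),
\begin{align*}
\mu_C(S_B(x)^*S_B(x))=\mu_C(S_C^{-1}(x^*)S_B(x))=\mu_C(S_B(x)S_B(x^*))=\mu_B(x^*x),
\end{align*}
so that $\Lambda_B:=\Lambda_C\circ S_B$ is a GNS-map for $\mu_B$. The GNS-representations of $B$ and $C$ thus act on the same dense subspace of $\fh$, and they commute.

\begin{definition}
The base of $(\mathcal{A},\mu,\phi,\psi)$ is \emph{standard} if $B$ and $C$ act on $\fh$ by bounded operators and $B''=C'$.
\end{definition}

\begin{remark}
Both conditions are necessary if $\fh$ is to be the standard form of a von Neumann algebra $N$ in which $C$ and $B$ act as dense subalgebras of $N$ and $N^{\op}$. The first one excludes, for example, the polynomials with a Gaussian functional. By the commutation theorems for Hilbert and Tomita algebras \cite[Ch.~VI]{takesaki}, the second one follows from the first if $\mu_C$ is a trace or, more generally, if $C$ is a Tomita algebra. This covers commutative bases and direct sums of matrix algebras.
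\end{remark}

\subsection{The Hopf bimodule}

Assume that the base is standard, and let $N=C''$, so that $N'=B''$. The algebra $C={_C\phi}(CA)$ is idempotent, and its involution is closable because $\mu_C$ has a modular automorphism. Thus, $C$ is a left Hilbert algebra. It yields a weight $\nu$ on $N$ and an identification $\fh=L^2(N)$.

For $\omega\in\{\phi,\psi\}$, let $\Lambda_\omega\colon A\to H_\omega$ be the GNS-map. For $a\in A$, consider the maps from $\fh$ to $H_\omega$ given by
\begin{align*}
R^a\Lambda_C(y)&=\Lambda_\omega(ya), & Q^a\Lambda_B(x)&=\Lambda_\omega(xa).
\end{align*}
With $\upsilon=\omega\cdot b^*$, we have $\langle R^a\Lambda_C(y),R^b\Lambda_C(y')\rangle=\mu_C(y'^*y\,{_C\upsilon}(a))$, and similarly for $Q^a$. Hence, these maps are bounded and
\begin{align}\label{eq:inner}
(R^b)^*R^a&=S_B^{-1}({_C\upsilon}(a))\in B, & (Q^b)^*Q^a&=S_B({_B\upsilon}(a))\in C .
\end{align}
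Consequently, there exist normal representations $\alpha$ of $N$ and $\beta$ of $N'$ on $H_\omega$ such that $\alpha(n)R^a=R^an$ and $\beta(n')Q^a=Q^an'$. They extend left multiplication by $C$ and $B$, and therefore commute. They are faithful because the elements \eqref{eq:inner} span $B$ and $C$, by (A2).

The formula
\begin{align*}
j(a\oo b):=(1\oo R^b)\Lambda_\psi(a)=(Q^a\oo1)\Lambda_\phi(b)
\end{align*}
defines a map $j\colon A\oo_lA\to H_\psi\boxtimes H_\phi$ with dense range. Indeed, at $xa\oo b$ and at $a\oo S_B(x)b$, both expressions equal $(1\oo R^b)Q^a\Lambda_B(x)$, and $A=BA$. By \eqref{eq:inner},
\begin{align}\label{eq:j}
\begin{aligned}
(1\oo R^b)^*j(X)&=\Lambda_\psi((\id\oo\phi\cdot b^*)(X)),\\
(Q^a\oo1)^*j(X)&=\Lambda_\phi((\psi\cdot a^*\oo\id)(X))
\end{aligned}
\end{align}
for all $X\in A\oo_lA$.

Finally, define $P_b\colon\fh\to H_\phi$ by $P_b\Lambda_C(y)=\Lambda_\phi(by)$. Then $P_{b'}^*P_b={_C\phi}(b'^*b)\in N$. Hence, there exists a normal representation $\hat\beta$ of $N'$ on $H_\phi$ with $\hat\beta(n')P_b=P_bn'$.

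\begin{lemma}\label{lem:algebraic-U}
There exists a unitary $U\colon H_\phi\,{_{\hat\beta}\oo_\alpha}\,H_\psi\to H_\psi\boxtimes H_\phi$ such that
\begin{align*}
U(P_b\oo1)\Lambda_\psi(a)=j(\Delta_B(b)(a\oo1))\quad\text{for all }a,b\in A .
\end{align*}
\end{lemma}
\begin{proof}
Let $X'=\Delta_B(b')(a'\oo1)$. By \eqref{eq:j}, $\langle j(X'),j(a\oo b)\rangle=\psi(a^*\rho(\phi\cdot b^*)(b')a')$. By (A4), the complex conjugate of this number is $\psi(a'^*\rho(b\cdot\phi)(b'^*)a)$. Thus,
\begin{align*}
\langle j(X),j(X')\rangle=\psi\big(a'^*(\id\oo\phi)(\Delta_B(b'^*)X)\big)
\end{align*}
for $X=a\oo b$, and hence for all $X\in A\oo_lA$. For $X=\Delta_B(b)(a\oo1)$, left invariance turns the right hand side into $\psi(a'^*\,{_C\phi}(b'^*b)a)$. Therefore, $U$ is isometric. It is surjective by (A3).
\end{proof}

\begin{proposition}\label{prop:bimodule}
The algebra $A$ acts by bounded operators on $H_\phi$ and on $H_\psi$, and the two representations are quasi-equivalent. On the von Neumann algebra $M$ that they generate, there exists a unique structure of a Hopf bimodule $\fG=(N,M,\alpha,\beta,\Gamma)$ such that $\Gamma(c)j(X)=j(\Delta_B(c)X)$ for all $c\in A$ and $X\in A\oo_lA$.
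\end{proposition}
\begin{proof}
By \eqref{eq:j}, the bounded operator
\begin{align}\label{eq:coefficient}
(1\oo R^{b'})^*U(P_b\oo1)
\end{align}
acts on $\Lambda_\psi(A)$ as left multiplication by $\rho(\phi\cdot b'^*)(b)$, and such elements span $A$. Symmetrically, we obtain a unitary $V$ onto $H_\psi\boxtimes H_\phi$ from the elements $\Delta_B(a)(1\oo b)$, and its coefficients show that $A$ acts boundedly on $H_\phi$.

Denote the two representations by $\pi_\phi$ and $\pi_\psi$. The operators $U(\pi_\phi(c)\oo1)U^*$ and $V(1\oo\pi_\psi(c))V^*$ both map $j(X)$ to $j(\Delta_B(c)X)$. Since the base acts faithfully, the first representation is quasi-equivalent to $\pi_\phi$ and the second one to $\pi_\psi$. We thus obtain $M$ and a normal embedding $\Gamma(x)=U(x\oo1)U^*=V(1\oo x)V^*$. The algebra $M$ contains the multipliers $C$ and $B$, and hence $\alpha(N)$ and $\beta(N')$. The values of $\Gamma$ on these subalgebras are given by (A3).

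As the operators \eqref{eq:coefficient} lie in $M$, we have $U(1\oo z)=(z\oo1)U$ for $z\in\pi_\psi(A)'$. Hence, $\Gamma(M)$ commutes with $\pi_\psi(A)'\oo1$, and symmetrically with $1\oo\pi_\phi(A)'$. Finally, by \eqref{eq:j}, the maps $\lambda_{Q^{a'},Q^a}$ and $\rho_{R^{b'},R^b}$ restrict on $A$ to $\lambda(a\cdot\psi\cdot a'^*)$ and $\rho(b\cdot\phi\cdot b'^*)$. They commute by (A4) and normality. Since the maps $Q^a$ and $R^b$ form total sets, $\Gamma$ is coassociative.
\end{proof}

We call $\fG$ the \emph{completion} of $(\mathcal{A},\mu,\phi,\psi)$.

\subsection{The Haar weights and the measured quantum groupoid}

\begin{theorem}\label{thm:completion}
The completion of a measured multiplier Hopf $*$-algebroid with standard base has a left Haar weight $T$ and a right Haar weight $T'$ that extend ${_C\phi}$ and ${_B\psi}$, respectively.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:bimodule} and (A1), $\Lambda_\phi(A)$ is a left Hilbert algebra. Let $\Phi$ be the associated weight on $M$ and $S$ its Tomita operator. Since $C$ is a core for $\Lambda_\nu$,
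\begin{align}\label{eq:P}
b\alpha(n)\in\fn_\Phi\quad\text{and}\quad\Lambda_\Phi(b\alpha(n))=P_b\Lambda_\nu(n)\quad\text{for all }b\in A,\ n\in\fn_\nu .
\end{align}
Let $n\in N$ be entire for $\sigma^\nu$. Using \eqref{eq:P} and $A=AC$, we find that for all $a\in A$,
\begin{align*}
S\alpha(n)\Lambda_\Phi(a)=\Lambda_\Phi(a^*\alpha(n^*))=\hat\beta(J\sigma^\nu_{-i/2}(n)J)S\Lambda_\Phi(a).
\end{align*}
As $\Lambda_\Phi(A)$ is a core for $S$, Lemma \ref{lem:analytic} gives $\sigma_t^\Phi\circ\alpha=\alpha\circ\sigma_t^\nu$. Hence, $\Phi=\nu\circ\alpha^{-1}\circ T$ for an operator-valued weight $T$. By \eqref{eq:P}, $A\subseteq\fn_T$ and $\Lambda_T(b)=P_b$. Therefore, $T$ extends ${_C\phi}$, and $\hat\beta$ is the right action defined in Section \ref{sec:hopf}.

Let $a,a',b\in A$, $x\in B$ and $c=\lambda_{Q^{a'},Q^a}(b)\in A$. By (A3) and \eqref{eq:j},
\begin{align*}
(Q^{a'}\oo1)^*U\ell_bQ^a\Lambda_B(x)&=(Q^{a'}\oo1)^*j(\Delta_B(b)(xa\oo1))\\
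&=\Lambda_\phi(cS_B(x))=\Lambda_T(c)\Lambda_B(x).
\end{align*}
This is \eqref{eq:U2} on the core $A$, for the module $H_\psi$ and a total set of maps. By Proposition \ref{prop:criterion}, $T$ is a left Haar weight.

The same argument, with $\psi$ and the left Hilbert algebra $B$, yields $T'$. It uses the standard form of $N'$ on $\fh$ defined by $B$, whose conjugation may differ from $J$. This does no harm, because the space $H_\psi\boxtimes H_\phi$, the convolution operators and the invariance conditions only involve the pair of commutants $N,N'$ on $\fh$.
\end{proof}

Following \cite{timdual}, we call $\mathcal{A}$ \emph{proper} if $BC\subseteq A$. This holds, in particular, if $A$ is unital.

\begin{theorem}\label{thm:algebraic}
Let $\fG$ be the completion of a measured multiplier Hopf $*$-algebroid $(\mathcal{A},\mu,\phi,\psi)$ with standard base. Then the stabilisation of $\fG$ underlies a measured quantum groupoid. So does $\fG$ itself if $N$ is properly infinite, if $\cZ(N)$ is atomic, or if $\mathcal{A}$ is proper.
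\end{theorem}
\begin{proof}
By Theorem \ref{thm:completion} and Corollary \ref{cor:stable}, only the proper case remains. For $y\in C$, consider the normal weight
\begin{align*}
\chi_y(n):=\Phi(\alpha(y)^*\beta(n)\alpha(y))=\nu\big(y^*\alpha^{-1}(T(\beta(n)))y\big)
\end{align*}
on $N$, which need not be faithful. It is semifinite because $By\subseteq A\subseteq\fn_\Phi$. For $n\geq0$, the element $T(\beta(n))$ belongs to the extended positive cone of $\alpha(\cZ(N))$ and hence is fixed by $\sigma$. Therefore, $\chi_y$ and its support $p_y$ are $\gamma^T$-invariant.

Let $z$ be as in Theorem \ref{thm:main} and let $z_y$ be the central support of $p_yz$. Lemma \ref{lem:finite}, applied to $p_yNp_yz$, gives an invariant weight on $\cZ(N)z_y$. The invariant projections $z_y$ have supremum $z$. Patching these weights, we obtain condition (3) of Theorem \ref{thm:main}.
\end{proof}

\section{Examples}\label{sec:examples}

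The first example explains why the weights have to be changed in Theorem \ref{thm:algebraic}. The second one shows that the obstruction in Theorem \ref{thm:main} does occur.

\subsection{Pair groupoids}

Let $N=M_2(\C)$ and $M=N\oo N^{\op}$. This is the amplification of the trivial Hopf bimodule by $\C^2$, and also the two-sided crossed product of \cite[\S5.2]{tim} for the trivial Hopf algebra. For arbitrary faithful states $\nu$ and $\chi$ on $N$, the maps $T=\id\oo\chi$ and $T'=\chi\oo\id$ are Haar weights, and $\Phi=\nu\oo\chi$ and $\Psi=\chi\oo\nu$. If the densities of $\nu$ and $\chi$ do not commute, then neither do $\sigma$ and $\sigma'$. Replacing $\chi$ by the trace repairs this.

\subsection{Realisation of all flows}

Let $G$ be the $ax+b$ group and $L(G)$ its group von Neumann algebra, with canonical unitaries $u_g$, comultiplication $\Delta_G(u_g)=u_g\oo u_g$ and Plancherel weight $\varphi$. By \cite[\S3]{kv2},
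\begin{align}\label{eq:plancherel}
(\id\oo\varphi\oo\id)(\id\oo\Delta_G)(x)=(\id\oo\varphi)(x)\oo1=(\id\oo\id\oo\varphi)(\id\oo\Delta_G)(x)
\end{align}
for every von Neumann algebra $P$ and every positive $x\in P\oo L(G)$. Choose a one-parameter subgroup $(g_s)$ of dilations such that $\sigma_t^\varphi(u_{g_s})=e^{ist}u_{g_s}$.

\begin{proposition}\label{prop:example}
Let $\theta$ be a flow on a von Neumann algebra $N$ that preserves a weight $\nu$. Then there exists a Hopf bimodule over $N$ with Haar weights $T$ and $T'$ such that $\gamma_t^{T'}=\gamma^T_{-t}=\theta_t\circ\sigma^\nu_{-t}$.
\end{proposition}
\begin{proof}
Let $v_t=\int e^{ist}\intd F(s)$ be the standard implementation of $\theta$. It commutes with $\nabla_\nu$. Let $M=\cB(L^2(N))\oo L(G)$ and $\Omega=\int\intd F(s)\oo u_{g_s}\in M$. Then
\begin{align}\label{eq:Omega}
(\id\oo\Delta_G)(\Omega)&=\Omega_{12}\Omega_{13}, & (\id\oo\sigma_t^\varphi)(\Omega)&=\Omega(v_t\oo1).
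\end{align}
If we identify the algebra generated by the $u_{g_s}$ with $L^\infty(\R)$, then $\Omega$ is the function $t\mapsto v_t$. Put
\begin{align*}
\alpha(n)&=\Omega(n\oo1)\Omega^*\in N\oo L(G), & \beta(n)&=Jn^*J\oo1, & \Gamma&=\id\oo\Delta_G .
\end{align*}

The right $N$-module $K=L^2(N)\oo L^2(G)$ is free. We identify $K\boxtimes K$ with $K\oo L^2(G)$ in such a way that $(Q\oo_N1)\eta=\eta\oo\xi$ when $Q$ is the map $\zeta\mapsto\zeta\oo\xi$. Then
\begin{align*}
x\oo_N1&=(\alpha\oo\id)(x), & 1\oo_Ny&=y\oo1, & Q\oo_N1&=\Omega_{12}Q_{13}\Omega^*, & 1\oo_NR&=R\oo1
\end{align*}
for all $x\in\beta(N)'$, $y\in\alpha(N)'$, $Q\in\cQ(K)$ and $R\in\cR(K)$. In particular, the fibre product is $M\oo L(G)$. By \eqref{eq:Omega} and coassociativity of $\Delta_G$, we have a Hopf bimodule.

Let $E\colon\cB(L^2(N))\to N$ and $E'\colon\cB(L^2(N))\to N'$ be the operator-valued weights whose compositions with $\nu$ are $\Tr(\nabla_\nu\,\cdot\,)$ and $\Tr(\nabla_\nu^{-1}\,\cdot\,)$. They commute with each $\Ad v_t$. By normality, $(E\oo\id)(\Omega(b\oo1)\Omega^*)=\Omega(E(b)\oo1)\Omega^*$ for every $b$ in the extended positive cone, and likewise for $E'$ and $\Omega^*$. Define
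\begin{align*}
T&=\alpha\circ(E\oo\varphi)\circ\Ad\Omega^*, & T'&=(E'\oo\varphi)(\,\cdot\,)\oo1 .
\end{align*}

Let $x\in M^+$ and $b=(\id\oo\varphi)(x)$. By \eqref{eq:plancherel}, $(\id\oo\varphi)(\rho_{R,R}(x))=R^*(b\oo1)R$. Since $R=\Omega R_0$ for a column $R_0$ over $N'$, the map $E'$ sends this element to
\begin{align*}
R_0^*(E'\oo\id)(\Omega^*(b\oo1)\Omega)R_0=R^*T'(x)R .
\end{align*}
Thus, $T'$ is a right Haar weight. Next, by \eqref{eq:Omega},
\begin{align*}
\Omega^*\lambda_{Q,Q}(\Omega x\Omega^*)\Omega=Q_{13}^*\Omega_{13}\Gamma(x)\Omega_{13}^*Q_{13}.
\end{align*}
Applying $\id\oo\varphi$, we get $Q^*\Omega(b\oo1)\Omega^*Q$. Since $Q$ is a column over $N$, the map $E$ sends this element to $Q^*\alpha(E(b))Q=Q^*T(\Omega x\Omega^*)Q$. Thus, $T$ is a left Haar weight.

Finally, $\sigma'_t=\Ad\nabla_\nu^{-it}\oo\sigma_t^\varphi$ and $\sigma_t=\Ad\Omega\circ(\Ad\nabla_\nu^{it}\oo\sigma_t^\varphi)\circ\Ad\Omega^*$. The formulas for the flows follow from \eqref{eq:Omega}.
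\end{proof}

\begin{theorem}\label{thm:realisation}
Let $X$ be a standard measure space. Every flow on $L^\infty(X)$ is the modular flow of a Hopf bimodule with Haar weights and base $L^\infty(X)$. In particular, there exists a Hopf bimodule with Haar weights, separable predual and commutative base that underlies no measured quantum groupoid.
\end{theorem}
\begin{proof}
Let $\theta^0$ be the time reversal of the given flow. Averaging a faithful state over $\theta^0$ with density $e^{-|t|}/2$, we obtain a faithful state $\chi$ such that $c_t:=\log(\mathrm{d}\chi/\mathrm{d}(\chi\circ\theta^0_{-t}))$ satisfies $|c_t|\leq|t|$. Since $c_{s+t}=c_s+\theta^0_s(c_t)$, the function $c$ is norm-continuous.

Let $N=L^\infty(X)\oo\cB(L^2(\R))$ and $w_t(r)=e^{irc_t}$. By Lemma \ref{lem:dominant} (1), the flow $\theta_t=\Ad w_t\circ(\theta_t^0\oo\id)$ preserves $\nu=\chi\oo\omega$. Proposition \ref{prop:example} gives a Hopf bimodule over $N$ with Haar weights such that
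\begin{align*}
\gamma_t^{T'}=\gamma^T_{-t}=\Ad y_t\circ(\theta^0_t\oo\id),\quad\text{where }y_t=w_t(1\oo l_{-t}).
\end{align*}
The unitaries $y_t$ satisfy $y_s(\theta^0_s\oo\id)(y_t)=e^{is\theta_s^0(c_t)}y_{s+t}$, and the functions
\begin{align*}
d_t:=tc_t-\int_0^tc_r\intd r\quad\text{satisfy}\quad d_{s+t}-d_s-\theta^0_s(d_t)=s\,\theta_s^0(c_t).
\end{align*}
Hence, $e^{id_t}y_t$ is a cocycle. As $d_t$ is central, $\gamma^{T'}$ and $\gamma^T$ are perturbations of $\theta^0\oo\id$ and of its time reversal. By Theorem \ref{thm:uniqueness} (3), there exist Haar weights with exactly these two flows. By Lemma \ref{lem:base-change} (2), they pass to the corner at a minimal projection of $\cB(L^2(\R))$. This corner has base $L^\infty(X)$, and its modular flow is the given one.

For the last assertion, take a flow without an equivalent $\sigma$-finite invariant measure, for example the suspension of Ornstein's transformation \cite{ornstein}, and apply Theorem \ref{thm:main}.
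\end{proof}

\end{document}
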